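\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The butterfly effect in the Box-Ball System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We change finitely many boxes of the Box-Ball System in Bernoulli equilibrium and compare the two evolutions. The soliton speeds $v_1<v_2<\cdots$ cut space-time into sectors. We show that inside each sector the perturbed evolution eventually coincides with the image of the unperturbed one under an explicit symmetry of the dynamics, which depends on the perturbation through two integers only. It follows that the probability of a discrepancy at a given box, which is an out-of-time-order correlator, converges uniformly to an infinite staircase whose steps are error functions of width $\sqrt t$. The number of discrepancies grows linearly if and only if the perturbation changes the soliton content. For this model, these results prove the picture of operator spreading that Gopalakrishnan, Huse, Khemani and Vasseur proposed for interacting integrable systems. They also answer the question on the saturation value left open by those authors: it is not universal, and it is not in general the chaotic one.
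\end{abstract}

\section*{Overview}

A configuration $\eta\in\{0,1\}^\Z$ describes a row of boxes, box $x$ holding a ball when $\eta(x)=1$. One step of the \emph{Box-Ball System} (BBS) of Takahashi and Satsuma~\cite{TS} is performed by a carrier who walks along the row in the positive direction, collecting every ball and leaving one in each empty box for as long as the supply lasts. The outcome is called $T\eta$. For instance,
\[
\begin{array}{ll}
\texttt{0 1 1 1 0 0 1 0 0 0 0 1 0 0} & \eta\\
\texttt{0 1 2 3 2 1 2 1 0 0 0 1 0 0} & \text{load after each box}\\
\texttt{0 0 0 0 1 1 0 1 1 0 0 0 1 0} & T\eta
\end{array}
\]
Fill the boxes independently with probability $\lambda<\frac12$, and let $\eta'$ be $\eta$ with the box at the origin flipped. We ask what $T^t\eta'$ looks like for large $t$, given $T^t\eta$. In particular we want the asymptotics of the \emph{damage profile}
\[
C(x,t)=\PP\bigl(T^t\eta'(x)\ne T^t\eta(x)\bigr).
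\]
If $T$ is read as a unitary operator permuting the basis states of a spin chain, then $4C(x,t)$ is the mean square modulus of the commutator between a spin flip at the origin and the Pauli operator $Z_x$ at time $t$. This is the out-of-time-order correlator, the usual measure of the butterfly effect in many-body physics.

In a chaotic system the two copies are expected to become locally independent behind a ballistic front, so that $C$ saturates at $2\lambda(1-\lambda)$. For interacting integrable systems, Gopalakrishnan, Huse, Khemani and Vasseur~\cite{GHKV} argued by kinetic theory that the front broadens diffusively, at the rate at which a tagged quasiparticle diffuses. They also argued that a generic perturbation fills in the region behind the front, because it alters the quasiparticles present and hence the phase shifts of all the others. They left open whether the saturation value is universal and whether it differs from the chaotic one.

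There are simulations for the Rule~54 automaton~\cite{Gop} and for spin chains~\cite{LWGV}. Exact results are known on operator entanglement in Rule~54~\cite{ADM} and on operator spreading in hardcore gases~\cite{Med}. We know of no earlier proof of the picture of~\cite{GHKV} in a model whose phase shifts depend on the colliding quasiparticles. For the BBS, the speed of a tagged soliton was obtained by Ferrari, Nguyen, Rolla and Wang~\cite{FNRW} and its fluctuations by Olla, Sasada and Suda~\cite{OSS}. Plateaux separated by soliton speeds appear in the density profile of the domain wall problem~\cite{KMP}. These works follow a single evolution. The closest antecedent of our comparison of two evolutions is the theorem of Kamvissis and Teschl~\cite{KT}: a short-range perturbation of a finite-gap solution of the Toda lattice approaches, along each ray, a solution on the same isospectral torus. Here the background is a random gas with infinitely many soliton species, and the comparison is exact.

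We prove three things. The first is a deterministic identity. Let $T_\ell$ be the step performed by a carrier who can hold only $\ell$ balls, and let $e_\ell$ be the change, caused by the perturbation, in the number of balls that this carrier picks up. Between the rays of speeds $v_k$ and $v_{k+1}$, the identity gives
\[
T^t\eta'=T_{k+1}^{\,2e_k}\,T_k^{-2e_{k+1}}\,T^t\eta .
\]
So the two copies do not become locally independent. One is obtained from the other by a number of carrier sweeps that does not grow with $t$. The proof uses the slot decomposition of~\cite{FNRW}, its extension to finite carriers in~\cite{MSSS}, and a maximum principle in the soliton size.

The second is the asymptotic form of $C(x,t)$, uniformly in $x$. It is a staircase, with a step at each soliton speed shaped by the normal distribution function. For a single flip every plateau is positive, and the heights of the plateaux tend to zero. There is no fastest soliton in the BBS, so the damage has an edge at speed $v_1$ and fades out exponentially on the other side.

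The third is a law of large numbers for the total damage, whose limit is random and is positive exactly when the perturbation changes the soliton content. All three results concern the BBS only, and we make no claim about other integrable models.

In \S\ref{sec:results} we give the definitions and state the results. In \S\ref{sec:slots} we derive a criterion for two configurations to agree on an excursion. In \S\ref{sec:evolution} we use it to prove Theorems~\ref{thm:det} and~\ref{thm:as}. In \S\ref{sec:indep} we show that the perturbation, the position of a front and the configuration near the observer become independent. Theorems~\ref{thm:profile} and~\ref{thm:total} are proved in \S\ref{sec:damage}, and two auxiliary lemmas in \S\ref{sec:postponed}.

\section{Preliminaries and results}\label{sec:results}

A configuration is \emph{finite} if it has finitely many balls. Let $\cX$ consist of the finite configurations and of those having the same density $\lambda\in(0,\frac12)$ at $+\infty$ and at $-\infty$. We write $\theta\eta(x)=\eta(x+1)$ and $j\wedge m=\min(j,m)$.

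\subsection{Carriers and solitons}\label{sub:carriers}

The \emph{walk} of $\eta$ is given by $V(x)-V(x-1)=2\eta(x)-1$. A box $x$ is a \emph{record} if $V(x)<V(y)$ for all $y<x$. The word between two consecutive records is an \emph{excursion}. For $1\le\ell\le\infty$, the load $W_\ell$ of the carrier of capacity $\ell$ vanishes at the records, and
\[
W_\ell(x)=\max\bigl\{0,\ \ell\wedge(W_\ell(x-1)+2\eta(x)-1)\bigr\},\qquad
T_\ell\eta(x)=\eta(x)+W_\ell(x-1)-W_\ell(x).
\]
The maps $T_\ell$ come from~\cite{TM}. They preserve $\cX$ and commute with $\theta$, and $T=T_\infty$. Note that $T^t\eta(x)$ depends only on the boxes $y\le x$.

Let $\ell<\infty$. The local rule $(\eta(x),W_\ell(x-1))\mapsto(T_\ell\eta(x),W_\ell(x))$ is an involution, so $T_\ell$ is invertible, its inverse being performed by a carrier who walks to the left. A carrier forgets its load on any stretch where the walk descends by $\ell$, for instance on $\ell$ consecutive empty boxes. Hence $T_\ell^{\pm1}$ is continuous on $\cX$ for the product topology.

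Each excursion is partitioned into \emph{solitons}~\cite{TS}. Take the leftmost maximal run of equal letters that is not longer than the next run. If it has length $k$, its boxes and the first $k$ boxes of the next run form a \emph{$k$-soliton}. Delete them and repeat. The occupied boxes of a soliton $\gamma$ are its \emph{head}, the empty ones its \emph{tail}, and $x(\gamma)$ is its leftmost box.

By~\cite[\S\S1.1--1.2]{FNRW}, the tails of the $k$-solitons of $\eta$ are precisely the heads of the $k$-solitons of $T\eta$. This gives each soliton a trajectory $(\gamma^t)_{t\ge0}$. Moreover $x(\gamma^t)$ is non-decreasing in $t$, and solitons of equal size keep their order.

\subsection{The effect of a perturbation}

A \emph{finite perturbation} of $\eta\in\cX$ is a configuration $\eta'$ that differs from it in finitely many boxes. There are then common records $a<b$ of $\eta$ and $\eta'$ such that $\eta=\eta'$ outside $(a,b)$. Let $\Delta_m$ be the number of $m$-solitons of $\eta'$ in $(a,b)$ minus that of $\eta$. It does not depend on the choice of $a$ and $b$. Put
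\begin{equation}\label{eq:e}
e_j=\sum_{m\ge1}(j\wedge m)\Delta_m,\qquad
S_k=T_{k+1}^{\,2e_k}\,T_k^{-2e_{k+1}}\quad(k\ge1),\qquad S_0=\mathrm{id}.
\end{equation}
The integer $e_j$ is the change in the $j$-th conserved energy, that is, in the number of balls picked up by the carrier of capacity $j$; see~\cite{FOY,MSSS}.

\begin{theorem}\label{thm:det}
Let $\eta'$ be a finite perturbation of $\eta\in\cX$, and let $k\ge1$ and $t\ge0$. Let $\gamma$ be a $k$-soliton of $\eta$ to the right of $b$, and $\tilde\gamma$ a $(k+1)$-soliton of $\eta$ to the left of $a$. If $y$ and $z$ are records of $T^t\eta$ with
\begin{equation}\label{eq:crossed}
x(\gamma^t)<y<z<x(\tilde\gamma^t),
\end{equation}
then $S_k^{-1}T^t\eta'=T^t\eta$ on $[y,z]$. If all the $\Delta_m$ vanish, the trajectories of $\gamma$ and $\tilde\gamma$ in the evolution of $\eta'$ satisfy~\eqref{eq:crossed} as well. Both statements remain true for $k=0$ when every mention of $\gamma$ is omitted.
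\end{theorem}

\subsection{Equilibrium}\label{sub:equilibrium}

Fix $\lambda\in(0,\frac12)$ and let $\PP$ be the Bernoulli product measure of density $\lambda$. It is invariant under $T$~\cite{CKST} and under each $T_\ell$~\cite{CS}. Let $X_k(t)=x(\gamma^t)$, where $\gamma$ is the first $k$-soliton after the last non-positive record, and put $X_0(t)=-\infty$.

We use two results on tagged solitons. By~\cite[Theorem~1.1 and \S6.3]{FNRW} there are constants $0<v_1<v_2<\cdots$, with $\inf_k v_k/k>0$, such that almost surely $x(\gamma^t)/t\to v_k$ for every $k$-soliton $\gamma$. By~\cite{OSS} there are constants $\sigma_k>0$, explicit functions of $\lambda$, such that
\begin{equation}\label{eq:clt}
\PP\bigl(X_k(t)\le v_kt+s\sigma_k\sqrt t\,\bigr)\to G(s)\qquad\text{for all real }s,
\end{equation}
where $G$ is the standard normal distribution function.

\begin{theorem}\label{thm:as}
For $\PP$-almost every $\eta$, every finite perturbation $\eta'$ and every $k\ge0$, we have for all sufficiently large $t$
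\[
T^t\eta'(x)=S_kT^t\eta(x)\qquad\text{whenever}\quad X_k(t)+\log^2t\le x\le X_{k+1}(t)-\log^2t .
\]
\end{theorem}

\subsection{Damage}

A \emph{local rule} replaces the word $\eta|_{[-r,r]}$ by a fixed function of that word, for some fixed $r$. Let $\eta'$ be the result, so that $\Delta_m$ and $e_j$ are now random variables. Define
\[
C(x,t)=\PP\bigl(T^t\eta'(x)\ne T^t\eta(x)\bigr),\qquad
D(t)=\#\{x:T^t\eta'(x)\ne T^t\eta(x)\}.
\]
For $k\ge1$ and $m,n\in\Z$ let
\[
\delta_k(m,n)=\PP\bigl(T_{k+1}^{2m}T_k^{-2n}\eta(0)\ne\eta(0)\bigr),\qquad
\Phi_k=\E\,\delta_k(e_k,e_{k+1}),
\]
and put $\Phi_0=0$.

\begin{theorem}\label{thm:profile}
For every local rule, $\Phi_k$ tends to zero exponentially fast in $k$, and
\[
\lim_{t\to\infty}\ \sup_{x\in\Z}\ \Bigl|\,C(x,t)-\sum_{k\ge1}(\Phi_k-\Phi_{k-1})\,
G\Bigl(\frac{x-v_kt}{\sigma_k\sqrt t}\Bigr)\Bigr|=0 .
\]
For $k\ge1$, we have $\Phi_k>0$ if and only if $(e_k,e_{k+1})\neq(0,0)$ with positive probability.
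\end{theorem}

Along a ray of speed $v$, the damage probability therefore tends to $0$ if $v<v_1$ and to $\Phi_k$ if $v_k<v<v_{k+1}$.

\begin{theorem}\label{thm:total}
For every local rule,
\[
\frac{D(t)}t\ \longrightarrow\ \sum_{k\ge1}(v_{k+1}-v_k)\,\delta_k(e_k,e_{k+1})\qquad\text{in }L^1(\PP).
\]
The limit is positive exactly on the event that $\Delta_m\ne0$ for some $m$.
\end{theorem}

\begin{example}[A flip]
Flip the box at the origin. If $-1,0,1,2$ are records, this creates an isolated $1$-soliton, and $e_j=1$ for all $j\ge1$. Hence every $\Phi_k$ with $k\ge 1$ is positive. Since $\Phi_k\to0$, there are infinitely many different saturation values, and all but finitely many lie below the chaotic value $2\lambda(1-\lambda)$.
\end{example}

\begin{example}[A rule with no butterfly effect]
Exchange the words $0100$ and $0010$ on four given boxes, and leave all other words alone. A carrier of any capacity arriving with load $w$ picks up one ball in either word and leaves with load $\max(w-2,0)$. So all the $e_j$ vanish, and $\sup_xC(x,t)\to0$.
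\end{example}

\section{Slot labels}\label{sec:slots}

All configurations in this section are finite.

\subsection{Components}

We recall the slot decomposition of~\cite[\S2]{FNRW}. A box is a \emph{$j$-slot} of $\xi$ if it is a record, or if it is the $i$-th box of the head or of the tail of a soliton for some $i>j$. Every $j$-soliton lies between two consecutive $j$-slots and is said to be appended to the first.

Label the $j$-slots by consecutive integers, in such a way that far to the left label and position coincide. Let $\zeta_j(i)$ be the number of $j$-solitons appended to the slot with label $i$, and put $Z_j(i)=\sum_{i'<i}\zeta_j(i')$. For a record $y$, let $i_j(y)$ be its label as a $j$-slot and $N_j(y)$ the number of $j$-solitons to its left. A superscript will indicate the configuration when necessary. Exactly $2(j\wedge m)$ boxes of an $m$-soliton fail to be $j$-slots, so the numbers $i_j=i_j(y)$ and $N_j=N_j(y)$ satisfy
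\begin{equation}\label{eq:system}
i_j=y-2\sum_m(j\wedge m)N_m,\qquad N_j=Z_j(i_j),\qquad j\ge1 .
\end{equation}

Part (a) of the next proposition is the reconstruction algorithm of~\cite[\S2.2]{FNRW}. Part (b) was proved in~\cite{FNRW} for $\ell=\infty$ and in~\cite{MSSS} for finite $\ell$.

\begin{proposition}\label{prop:known}
\begin{enumerate}
\item[\rm(a)] Let $y<y^+$ be consecutive records of $\xi$, and let $y$ be a record of $\tilde\xi$. If
\[
\zeta_j^{\tilde\xi}\bigl(i_j^{\tilde\xi}(y)+s\bigr)=\zeta_j^{\xi}\bigl(i_j^{\xi}(y)+s\bigr)
\qquad\text{for all $j\ge1$ and }0\le s<i_j^\xi(y^+)-i_j^\xi(y),
\]
then $\tilde\xi=\xi$ on $[y,y^+]$.
\item[\rm(b)] For $1\le\ell\le\infty$ we have $\zeta_j^{T_\ell\xi}(i)=\zeta_j^\xi(i-(j\wedge\ell))$.
\end{enumerate}
\end{proposition}

\subsection{Comparing two configurations}

The system~\eqref{eq:system} characterizes the records.

\begin{lemma}\label{lem:recognize}
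If integers $y$, $(i_j)$ and $(N_j)$ satisfy~\eqref{eq:system}, then $y$ is a record, $i_j=i_j(y)$ and $N_j=N_j(y)$.
\end{lemma}

\begin{proof}
For large $j$ we have $Z_j\equiv0$, so $N_j=0$. With $\rho=y-2\sum_mmN_m$, the system becomes
\[
i_j=\rho+2\sum_{m>j}(m-j)N_m,\qquad N_j=Z_j(i_j).
\]
By downward induction on $j$, the value of $\rho$ determines all the $i_j$ and $N_j$, and hence $y$. On the other hand, the solutions that come from records take every integer value of $\rho$, since $\rho$ increases by one from each record to the next.
\end{proof}

\begin{lemma}\label{lem:match}
Let $y<y^+$ be consecutive records of $\xi$. Let $(d_m)$ be a finitely supported sequence of integers, and put $g_j=2\sum_m(j\wedge m)d_m$. Suppose that
\begin{equation}\label{eq:match}
Z_j^{\tilde\xi}(i-g_j)=Z_j^\xi(i)+d_j\qquad\text{for all $j\ge1$ and }\ i_j^\xi(y)\le i\le i_j^\xi(y^+).
\end{equation}
Then $y$ and $y^+$ are records of $\tilde\xi$, at both of them $N_j^{\tilde\xi}=N_j^\xi+d_j$, and $\tilde\xi=\xi$ on $[y,y^+]$.
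\end{lemma}

\begin{proof}
The integers $y$, $i_j^\xi(y)-g_j$ and $N_j^\xi(y)+d_j$ solve~\eqref{eq:system} for $\tilde\xi$, and the same holds with $y^+$ in place of $y$. Lemma~\ref{lem:recognize} gives the first two claims, together with $i_j^{\tilde\xi}(y)=i_j^\xi(y)-g_j$. Taking differences in $i$ in~\eqref{eq:match} then yields the hypothesis of Proposition~\ref{prop:known}(a).
\end{proof}

\section{Evolution of a perturbation}\label{sec:evolution}

Statements about bounded regions of space-time reduce to finite configurations by the following lemma, which is proved in \S\ref{sec:postponed}.

\begin{lemma}\label{lem:trunc}
Let $\eta\in\cX$ and $\eta^n=\eta\one_{[-n,n]}$. For each $t\ge0$ and each bounded interval, $T^t\eta^n$ and $T^t\eta$ have the same balls and the same records in that interval when $n$ is large.
\end{lemma}

For large $n$, the two evolutions thus have the same solitons in any bounded region, with the same trajectories up to any given time.

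Until the end of \S\ref{sub:max} let $\eta$ and $\eta'$ be finite. Write $Z_j=Z_j^\eta$, $Z_j'=Z_j^{\eta'}$, $\alpha_j=i_j^\eta(a)$ and $\beta_j=i_j^\eta(b)$. By~\eqref{eq:system}, the labels of $a$ and $b$ in $\eta'$ are $\alpha_j$ and $\beta_j-2e_j$. The slots and solitons outside $(a,b)$ are common to both configurations, so
\begin{equation}\label{eq:initial}
Z_j'(i)=Z_j(i)\ \text{ for }i\le\alpha_j,\qquad
Z_j'(i-2e_j)=Z_j(i)+\Delta_j\ \text{ for }i\ge\beta_j .
\end{equation}
For a record $y$ of $T^t\eta$ put
\[
p_j(y)=i_j^{T^t\eta}(y)-jt .
\]
This is the initial label of the part of the $j$-th component that is seen at $y$ at time $t$. Indeed, $N_j^{T^t\eta}(y)=Z_j(p_j(y))$ by Proposition~\ref{prop:known}(b).

\subsection{A maximum principle}\label{sub:max}

To use~\eqref{eq:initial} we must know, for every $j$, on which side of the perturbation $p_j(y)$ lies. It is enough to know this for two consecutive sizes.

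Fix a record $w$ of $\eta$ and a record $y$ of $T^t\eta$. Let $u_0=y-w$, and for $j\ge1$ let
\[
u_j=p_j(y)-i_j^\eta(w),\qquad n_j=Z_j(p_j(y))-Z_j(i_j^\eta(w))=N_j^{T^t\eta}(y)-N_j^\eta(w).
\]
By~\eqref{eq:system},
\begin{equation}\label{eq:u}
u_j=y-w-jt-2\sum_m(j\wedge m)n_m,\qquad j\ge0 .
\end{equation}

\begin{lemma}\label{lem:max}
If $u_k\ge0\ge u_{k+1}$ for some $k\ge0$, then $u_j\ge0$ for all $j\le k$ and $u_j\le0$ for all $j>k$.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:u} gives $u_{j+1}-2u_j+u_{j-1}=2n_j$ for $j\ge1$. Since $Z_j$ is non-decreasing, $u_j\ge0$ implies $n_j\ge0$, and $u_j\le0$ implies $n_j\le0$.

If $u_j\le0$ and $u_j\le u_{j-1}$, it follows that $u_{j+1}\le u_j\le 0$. Starting from $j=k+1$, this proves the second claim by induction. If $j\ge1$, $u_j\ge0$ and $u_j\ge u_{j+1}$, it follows that $u_{j-1}\ge u_j\ge0$. Starting from $j=k$, this proves the first.
\end{proof}

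\subsection{Phase shifts}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
By Lemma~\ref{lem:trunc} and the continuity of $S_k^{-1}$, we may assume that $\eta$ is finite. If $k=0$ and $z\le a$, both statements hold because the two evolutions coincide on $(-\infty,a]$. In the remaining cases we claim that every record $y_0\in[y,z]$ of $T^t\eta$ satisfies
\begin{equation}\label{eq:sector}
p_j(y_0)\ge\beta_j\ \text{ for }1\le j\le k,\qquad p_j(y_0)\le\alpha_j\ \text{ for }j>k .
\end{equation}

Solitons of equal size keep their order. Since $\tilde\gamma$ starts to the left of $a$ and ends to the right of $y_0$, we get $Z_{k+1}(p_{k+1}(y_0))<Z_{k+1}(\alpha_{k+1})$, whence $p_{k+1}(y_0)<\alpha_{k+1}\le\beta_{k+1}$. When $k\ge1$, the soliton $\gamma$ shows in the same way that $p_k(y_0)>\beta_k\ge\alpha_k$. Lemma~\ref{lem:max} therefore applies at $y_0$, both with $w=a$ and with $w=b$, and gives~\eqref{eq:sector}. When $k=0$ and $z>a$, apply the lemma at $z$ with $w=a$, and use $p_j(y_0)\le p_j(z)$.

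Now let $\xi=T^t\eta$ and $\tilde\xi=S_k^{-1}T^t\eta'$. By Proposition~\ref{prop:known}(b), the map $S_k$ moves the $j$-th component by
\[
h_j=2e_k\,(j\wedge(k+1))-2e_{k+1}\,(j\wedge k).
\]
Thus $Z_j^\xi(i)=Z_j(i-jt)$ and $Z_j^{\tilde\xi}(i)=Z_j'(i-jt+h_j)$. In Lemma~\ref{lem:match} take $d_m=\Delta_m$ for $m\le k$ and $d_m=0$ for $m>k$. From $\sum_{m>k}\Delta_m=e_{k+1}-e_k$ we obtain
\[
g_j=\begin{cases}
2e_j-2j(e_{k+1}-e_k)=h_j+2e_j,& j\le k,\\
2e_k-2k(e_{k+1}-e_k)=h_j,& j>k.
\end{cases}
\]
So $Z_j^{\tilde\xi}(i-g_j)$ equals $Z_j'(i-jt-2e_j)$ for $j\le k$, and $Z_j'(i-jt)$ for $j>k$. By~\eqref{eq:initial} and~\eqref{eq:sector}, condition~\eqref{eq:match} holds for each pair of consecutive records in $[y,z]$. Hence $\tilde\xi=\xi$ on $[y,z]$.

If all the $\Delta_m$ vanish, then $\tilde\xi=T^t\eta'$. Lemma~\ref{lem:match} shows that, for each size, $\tilde\xi$ and $\xi$ have equally many solitons to the left of $y$, and likewise of $z$. The solitons $\gamma$ and $\tilde\gamma$ have the same ranks in $\eta'$ as in $\eta$ among the solitons of their size. This gives the second statement.
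\end{proof}

\subsection{Random background}

Put $L_t=(\log t)^{3/2}$. The next lemma is proved in \S\ref{sec:postponed}.

\begin{lemma}\label{lem:regular}
Almost surely the following holds for every $k\ge1$ and every finite product $U$ of maps $T_\ell^{\pm1}$ with $\ell<\infty$. For all large $t$, each subinterval of $[-t^2,t^2]$ of length $L_t$ contains a record of $T^t\eta$, a $k$-soliton of $T^t\eta$, and $k+1$ consecutive empty boxes of $UT^t\eta$. Moreover, $x(\gamma^t)=X_k(t)+O(L_t)$ for each $k$-soliton $\gamma$ of $\eta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:as}]
Almost surely there are solitons of every size arbitrarily far out on both sides, so we can choose $\gamma$ and $\tilde\gamma$ as in Theorem~\ref{thm:det}. Let $k\ge1$. Since $v_k<v_{k+1}$, Lemma~\ref{lem:regular} provides, for large $t$, records $y=X_k(t)+O(L_t)$ and $z=X_{k+1}(t)+O(L_t)$ that satisfy~\eqref{eq:crossed}. Hence $S_k^{-1}T^t\eta'=T^t\eta$ on $[y,z]$.

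Apply the factors $T_k^{\pm1}$ and $T_{k+1}^{\pm1}$ of $S_k$ to both sides, one at a time. If two configurations agree on an interval that contains two blocks of $k+1$ empty boxes, their images under such a factor agree between the blocks. By Lemma~\ref{lem:regular}, each factor therefore shortens the interval of agreement by $O(L_t)$. The number of factors does not depend on $t$, and $L_t=o(\log^2t)$.

For $k=0$ there are no factors, and $y$ can be taken arbitrarily far to the left.
\end{proof}

\section{Asymptotic independence}\label{sec:indep}

By Theorem~\ref{thm:as}, three things decide whether box $x$ is damaged: the integers $e_j$, the sector that contains $x$, and the configuration $T^t\eta$ near $x$. We show that they decouple. The argument identifies weak limits through their invariance properties, in the manner of Eagleson~\cite{Eag}. The invariance itself comes from Theorem~\ref{thm:det}.

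Fix $k\ge1$. In this section $t$ tends to infinity along a sequence, and $x_t$ are integers with
\begin{equation}\label{eq:ray}
\frac{x_t}t\to v\in[v_k,v_{k+1}),\qquad \frac{x_t-v_kt}{\sigma_k\sqrt t}\to s\in[-\infty,\infty].
\end{equation}
Let $A_t=\{X_k(t)<x_t\}$. By~\eqref{eq:clt},
\begin{equation}\label{eq:far}
\PP(A_t)\to G(s),\qquad \PP\bigl(|X_k(t)-x_t|\le t^{1/4}\bigr)\to0 .
\end{equation}

\begin{proposition}\label{prop:indep}
For bounded measurable functions $f$ and $F$,
\[
\E\bigl[f(\eta)\,\one_{A_t}\,F(\theta^{x_t}T^t\eta)\bigr]\to G(s)\,\E f\;\E F .
\]
The same holds with $A_t^c$ and $1-G(s)$ in place of $A_t$ and $G(s)$.
\end{proposition}

\begin{proof}
We treat $A_t$; the proof for its complement is identical. As $\theta^{x_t}T^t\eta$ has law $\PP$ for every $t$, we may assume by approximation in $L^1$ that $F$ depends on finitely many boxes. Put $Y_t=\one_{A_t}F(\theta^{x_t}T^t\eta)$. It suffices to show that $\E Y_t\to G(s)\,\E F$ and that every weak limit point of $(Y_t)$ in $L^2(\PP)$ is constant.

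\emph{Step 1: the mean.} For fixed $i$, the event $\{\theta^i\eta\in A_t\}$ says that a certain $k$-soliton of $\eta$, not depending on $t$, is to the left of $x_t+i$ at time $t$. By Lemma~\ref{lem:regular} and~\eqref{eq:far}, its symmetric difference with $A_t$ has probability $o(1)$. Averaging the identity $\E Y_t=\E[Y_t\circ\theta^i]$ over $1\le i\le M$ gives
\[
\E Y_t=\E\Bigl[\one_{A_t}\,\frac1M\sum_{i=1}^MF(\theta^{x_t+i}T^t\eta)\Bigr]+o(1).
\]
The average is within $O(M^{-1/2})$ of $\E F$ in $L^2$, uniformly in $t$. Letting $t\to\infty$ and then $M\to\infty$ proves the first claim.

\emph{Step 2: an invariance.} Let $R_n$ shift the contents of the boxes $-n+1,\dots,n$ one step to the left and put the content of box $-n$ in box $n$. This is a bijection that preserves $\PP$. Let $B_n$ be the event that $-n-1$, $-n$ and $n$ are records. On $B_n$ the map $R_n$ only translates some of the excursions. So $\eta'=R_n\eta$ is a finite perturbation with all $\Delta_m=0$, and all the $S_j$ are the identity. We claim that, for fixed $n$,
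\begin{equation}\label{eq:inv}
\one_{B_n}\,(Y_t\circ R_n-Y_t)\to0\quad\text{in probability}.
\end{equation}

With probability tending to one, $x_t$ lies between $X_{k-1}(t)$ and $X_{k+1}(t)$, at distance more than $t^{1/4}$ from them and from $X_k(t)$. By Theorem~\ref{thm:as}, the factors $F$ in $Y_t\circ R_n$ and $Y_t$ then agree.

To compare the indicators, use the second statement of Theorem~\ref{thm:det}, with records chosen as in the proof of Theorem~\ref{thm:as}. With index $k$, it gives a fixed $k$-soliton of $\eta'$ whose position at time $t$ is at most $X_k(t)+O(L_t)$. With index $k-1$, it gives one whose position is at least $X_k(t)-O(L_t)$. Lemma~\ref{lem:regular} applies to $\eta'$, which has law $\PP$. Hence $X_k(t)\circ R_n=X_k(t)+O(L_t)$ almost surely on $B_n$. Together with~\eqref{eq:far}, this proves~\eqref{eq:inv}.

\emph{Step 3: weak limits.} Let $Y$ be a weak limit point of $(Y_t)$. By~\eqref{eq:inv}, $Y\circ R_n=Y$ almost surely on $B_n$. If $\varphi$ depends on finitely many boxes, then $\varphi\circ R_n=\varphi\circ\theta$ for large $n$. Such functions are dense in $L^2$, so $Y\circ R_n\to Y\circ\theta$ in $L^2$. It follows that
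\[
\E\bigl[\one_{B_n}(Y\circ\theta-Y)^2\bigr]\to0 .
\]
Whether $-n-1$ and $-n$ are records is decided by the boxes $x\le-n$. Up to an event of probability $o(1)$, whether $n$ is a record is decided by the boxes in $[n/2,n]$. Thus $\PP(B_n)$ has a positive limit, and $B_n$ is asymptotically independent of any fixed random variable. We conclude that $Y\circ\theta=Y$ almost surely, and $Y$ is constant because $\PP$ is shift-ergodic.
\end{proof}

\section{Asymptotic damage}\label{sec:damage}

In this section $\eta'$ is obtained from $\eta$ by a local rule acting on $[-r,r]$. The letters $c$ and $K$ denote positive constants that depend only on $\lambda$ and $r$.

\subsection{Fast rays}

There are infinitely many sectors, so we need a bound that is uniform over them.

\begin{lemma}\label{lem:tail}
For $x\ge0$ and $t\ge1$ we have $C(x,t)\le Ke^{-cx/t}$.
\end{lemma}

\begin{proof}
Let $\varepsilon=(1-2\lambda)/8$, $M=\lfloor\varepsilon x/t\rfloor$ and $q=4r+2$. Take for $a$ the last record before $-r$, and for $b$ the first common record of $\eta$ and $\eta'$ after $r$. In $\xi=T^t\eta$, let $y\le x<y^+$ be consecutive records, let $y_0$ be the last non-positive record, and let $V$ be the walk. Consider the events
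\begin{enumerate}
\item[(i)] $b-a\le M$;
\item[(ii)] the excursion $(y,y^+)$ of $\xi$ and the $q$ excursions on each side of it contain no soliton of size larger than $M$;
\item[(iii)] $|y_0|\le\varepsilon x$ and $V(0)-V(x)\ge4\varepsilon x$.
\end{enumerate}
The walks have drift $-8\varepsilon$, so the distance from a fixed box to its $i$-th record on either side has an exponential tail, for each fixed $i$. The same is true of $b$, which is at most the first record after $r$ of the configuration in which $[-r,r]$ has been filled with balls. Together with Hoeffding's inequality, this shows that all three events hold with probability at least $1-Ke^{-cx/t}$.

We show that they imply $T^t\eta'(x)=\xi(x)$. By Lemma~\ref{lem:trunc}, it is enough to prove this implication for finite $\eta$.

\emph{Sizes $j\le M$.} Use~\eqref{eq:u} with $w=b$. Solitons do not move to the left, so $N_m^\xi(y_0)\le N_m^\eta(b)$ and $n_m\le N_m^\xi(y)-N_m^\xi(y_0)$. The interval $[y_0,y)$ contains $V(y_0)-V(y)$ records, and its other boxes belong to solitons. Therefore
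\[
2\sum_m(j\wedge m)n_m\le y-y_0-\bigl(V(y_0)-V(y)\bigr).
\]
Since $V(y_0)\ge V(0)-|y_0|$, $V(y)\le V(x)$ and $b\le M\le\varepsilon x$, we get
\[
p_j(y)-\beta_j=u_j\ge V(0)-V(x)-2|y_0|-b-jt\ge0 .
\]
By~\eqref{eq:initial},
\begin{equation}\label{eq:right}
Z_j'(i-2e_j)=Z_j(i)+\Delta_j\qquad\text{for }p_j(y)\le i\le p_j(y^+).
\end{equation}

\emph{Sizes $j>M$.} By (i), neither $\eta$ nor $\eta'$ has a soliton of size at least $j$ in $(a,b)$. So $\Delta_j=0$, and $e_j$ is the change in the number of balls, whence $|2e_j|\le q$. The $j$-solitons of $\eta'$ are those of $\eta$, each with its label either unchanged or diminished by $2e_j$. Consequently $Z_j'(i-2e_j)$ lies between $Z_j(i-2e_j)$ and $Z_j(i)$. By (ii), $Z_j$ is constant on $[p_j(y)-q,\,p_j(y^+)+q]$. Thus~\eqref{eq:right} holds for these sizes too.

Now~\eqref{eq:right} is condition~\eqref{eq:match} for $\tilde\xi=T^t\eta'$ and $d_m=\Delta_m$. Lemma~\ref{lem:match} gives $T^t\eta'=\xi$ on $[y,y^+]$.
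\end{proof}

\subsection{Plateaux and fronts}

\begin{lemma}\label{lem:positive}
If $k\ge1$ and $(m,n)\ne(0,0)$, then $\delta_k(m,n)>0$.
\end{lemma}

\begin{proof}
The map $U=T_{k+1}^{2m}T_k^{-2n}$ translates a lone $k$-soliton by $2k(m-n)$ and a lone $(k+1)$-soliton by $2(k+1)m-2kn$. These numbers are not both zero, so $U\xi(0)\ne\xi(0)$ for some finite $\xi$. By continuity the same holds on a cylinder set around $\xi$, and cylinder sets have positive probability.
\end{proof}

Let $F^k_{m,n}$ be the indicator of the event that defines $\delta_k(m,n)$, and put $F^0_{m,n}=0$.

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Suppose first that $x_t$ satisfies~\eqref{eq:ray}. By Theorem~\ref{thm:as} and~\eqref{eq:far},
\[
C(x_t,t)=\E\Bigl[\one_{A_t}F^k_{e_k,e_{k+1}}(\theta^{x_t}T^t\eta)
+\one_{A_t^c}F^{k-1}_{e_{k-1},e_k}(\theta^{x_t}T^t\eta)\Bigr]+o(1).
\]
Split according to the value of $(e_{k-1},e_k,e_{k+1})$, and apply Proposition~\ref{prop:indep} with $f$ the indicator of that value. Dominated convergence gives
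\begin{equation}\label{eq:limit}
C(x_t,t)\to G(s)\,\Phi_k+(1-G(s))\,\Phi_{k-1}.
\end{equation}
On a ray with $v_k<v<v_{k+1}$ we have $s=\infty$, so Lemma~\ref{lem:tail} yields $\Phi_k\le Ke^{-cv_k}$. Since $v_k$ grows at least linearly, $\Phi_k$ decays exponentially. In particular, limits can be taken term by term in the series of the statement.

For the uniform convergence, it is enough to show that every sequence of points $(x_t,t)$ with $t\to\infty$ has a subsequence along which $C(x_t,t)$ and the series have the same limit. We may assume that $x_t/t\to v\in[-\infty,\infty]$.

If $v<v_1$, both tend to $0$, by Theorem~\ref{thm:as} with $k=0$. If $v_1\le v<\infty$, we may assume~\eqref{eq:ray} for some $k$, and the series tends to the right side of~\eqref{eq:limit}. If $v=\infty$, then $C(x_t,t)\to0$ by Lemma~\ref{lem:tail}, while the series tends to $\sum_k(\Phi_k-\Phi_{k-1})=0$.

The criterion for $\Phi_k>0$ follows from Lemma~\ref{lem:positive} and $\delta_k(0,0)=0$.
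\end{proof}

\subsection{Total damage}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
Let $D_J(t)$ be the number of damaged boxes $x<v_{J+1}t$, and let $\kappa_J$ be the sum of the first $J$ terms of the series in the statement. By Theorem~\ref{thm:as} and $X_k(t)/t\to v_k$, almost surely
\[
D_J(t)=\sum_{k=1}^J\ \sum_{v_kt\le x<v_{k+1}t}F^k_{e_k,e_{k+1}}(\theta^xT^t\eta)+o(t).
\]
Since $T^t\eta$ has law $\PP$, the ergodic theorem for $\theta$ shows that, for fixed $m$ and $n$,
\[
\frac1t\sum_{v_kt\le x<v_{k+1}t}F^k_{m,n}(\theta^xT^t\eta)\to(v_{k+1}-v_k)\,\delta_k(m,n)\quad\text{in probability}.
\]
The $e_j$ take countably many values and do not depend on $t$, so $D_J(t)/t\to\kappa_J$ in probability. No box to the left of $-r$ is ever damaged. Hence $D_J(t)/t$ is bounded, and the convergence holds in $L^1$.

By Lemma~\ref{lem:tail},
\[
\E D(t)\le Kt,\qquad \E\bigl[D(t)-D_J(t)\bigr]\le Kte^{-cv_{J+1}} .
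\]
The first bound shows that the increasing sequence $\kappa_J$ converges in $L^1$. The second shows that $D(t)/t$ converges in $L^1$ to the same limit.

By Lemma~\ref{lem:positive}, the limit is positive exactly when some $e_k$ is non-zero. Since $\Delta_k=2e_k-e_{k-1}-e_{k+1}$, this happens exactly when some $\Delta_k$ is non-zero.
\end{proof}

\section{Postponed proofs}\label{sec:postponed}

\begin{proof}[Proof of Lemma~\ref{lem:trunc}]
We may assume that $\eta$ has density $\lambda\in(0,\frac12)$. Then so does each $T^t\eta$~\cite[\S2]{FNRW}, and its walk is $(2\lambda-1)x+o(|x|)$. We prove by induction on $t$ that, for every $\varepsilon\in(0,1)$ and all large $n$, the configurations $T^t\eta^n$ and $T^t\eta$ agree on $[-(1-\varepsilon)n,n]$, and so do their loads $W_\infty$. This suffices, because $x$ is a record exactly when $W_\infty(x-1)=W_\infty(x)=0$.

Agreement of the configurations is clear for $t=0$. For $t>0$ it follows from the agreement of the configurations and loads at time $t-1$.

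For the loads, take $0<\varepsilon'<\varepsilon$ with $(1-2\lambda)(\varepsilon-\varepsilon')>\varepsilon'$. At the box $\lceil-(1-\varepsilon')n\rceil$, the load of $T^t\eta^n$ is at most $\varepsilon'n+2$, since this configuration has no balls to the left of $-n$. The load of $T^t\eta$ at that box is the height of the walk above its running minimum, which is $o(n)$. From there up to $n$ the two configurations agree. Before the box $-(1-\varepsilon)n$ their walk descends by $(1-2\lambda)(\varepsilon-\varepsilon')n+o(n)$, which exceeds both loads. So the two carriers are empty at a common box of this stretch, and their loads agree from then on.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
Fix $k$ and $U$. Both $T^t\eta$ and $UT^t\eta$ have law $\PP$. Under $\PP$, the distance from a given box to the next record has an exponential tail. The subsequent excursions are independent and identically distributed, their lengths have an exponential tail, and each equals $1^k0^k$ with positive probability.

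Hence a given interval of length $L$ contains such an excursion, together with the two records that delimit it, except with probability $O(e^{-cL})$, where $c=c(k,\lambda)>0$. It then contains a record, a $k$-soliton and $k+1$ consecutive empty boxes. Since $\sum_tt^2e^{-cL_t}<\infty$ and there are countably many pairs $(k,U)$, the first statement follows from the Borel--Cantelli lemma.

For large $t$, both $x(\gamma^t)$ and $X_k(t)$ lie in $[-t^2,t^2]$. The number of $k$-solitons between them does not depend on $t$, so the first statement implies that their distance is $O(L_t)$.
\end{proof}

\end{document}
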